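\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Gradient regularity by direct comparison]{Gradient regularity for degenerate fully nonlinear elliptic equations with variable exponent by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{35B65, 35J60, 35J70}
\keywords{Regularity; degenerate fully nonlinear equations; viscosity solution; variable exponents; sup-convolution; comparison principle.}

\begin{abstract}
We give a short proof of the theorem of Fang, R\u{a}dulescu and Zhang on the sharp interior $C^{1,\alpha}$ regularity of viscosity solutions to
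$$
\big[|Du|^{p(x)}+a(x)|Du|^{q(x)}\big]F(D^2u)=f(x).
$$
A truncated sup-convolution removes the degeneracy, and the classical comparison principle then bounds the distance from $u$ to the solution of $F(D^2h)=0$ with the same boundary values. The proof needs no preliminary H\"older estimate for $u$, no compactness argument and no limiting equation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The subject of this note is the interior regularity of viscosity solutions to
\begin{equation}
\label{main}
\big[|Du|^{p(x)}+a(x)|Du|^{q(x)}\big]F(D^2u)=f(x)\quad\text{in }\Omega,
\end{equation}
where $\Omega$ is a bounded domain of $\mathbb{R}^n$, $n\geq2$, and $F$ is uniformly elliptic. The factor in brackets comes from the double phase energies of the calculus of variations. These go back to Zhikov \cite{Zhi86}, and their minimizers were studied by Colombo and Mingione \cite{CM15} and, for variable exponents, by Ragusa and Tachikawa \cite{RT20}.

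In non-divergence form the model equation is $|Du|^pF(D^2u)=f$, which belongs to a class investigated by Birindelli and Demengel \cite{BD04}. Imbert and Silvestre \cite{IS13} proved that its solutions are of class $C^{1,\alpha}$ when $p\geq0$, and Ara\'ujo, Ricarte and Teixeira \cite{ART15} found the optimal exponent. Double phase degeneracies were treated by De Filippis \cite{DeF21} and by da Silva and Ricarte \cite{SR20}, and variable exponents by Bronzi, Pimentel, Rampasso and Teixeira \cite{BPRT20}. The regularity theorem for \eqref{main} is due to Fang, R\u{a}dulescu and Zhang \cite{FRZ21}. Related and more general results can be found in \cite{BBLL24,SJRR21} and, for unbounded source terms, in \cite{KL26,WYZ26}.

The standard proof, which originates in \cite{IS13}, rests on an approximation lemma: if $u$ minus an affine function is suitably normalized, then it is close to a solution of a homogeneous uniformly elliptic equation. This lemma is obtained by compactness, in two stages. First one proves a modulus of continuity that does not depend on the slope $\xi$ of the affine function. This is done by the Ishii--Lions method or by Krylov--Safonov type estimates, with large and small slopes treated separately. Then one passes to the limit and shows that the degenerate factor can be dropped from the limiting equation, which is the ``cutting lemma'' \cite[Lemma 6]{IS13}. The two stages take up most of \cite{FRZ21}, and the recent papers \cite{KL26,WYZ26} still follow this plan. The variant in \cite{ART15,SJRR21}, which separates points of small and of large gradient, also depends on compactness.

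Here both stages are replaced by one application of the comparison principle for $F(D^2h)=0$. We obtain the theorem of \cite{FRZ21} in the following form. The number $\overline{\alpha}$ is the exponent of the interior $C^{1,\overline{\alpha}}$ estimate for $F(D^2h)=0$, recalled in $(C_3)$ below, and
$$
N:=\sup_{x\in\Omega}|f(x)|^{\frac{1}{1+p(x)}}\leq 1+\|f\|_{L^\infty(\Omega)}^{\frac{1}{1+\inf_\Omega p}}.
$$

\begin{theorem}
\label{thm}
Assume $(A_1)$--$(A_4)$ of Section \ref{sec2}, and let $u\in C(\Omega)$ be a viscosity solution to \eqref{main}. If
\begin{equation}
\label{alpha}
0<\alpha<\overline{\alpha}\quad\text{and}\quad\alpha\leq\frac{1}{1+\sup_\Omega p},
\end{equation}
then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$. For every $\Omega'\subset\subset\Omega$,
$$
\sup_{\substack{x,y\in\Omega'\\ x\neq y}}\frac{|Du(x)-Du(y)|}{|x-y|^\alpha}
\leq C\big(\|u\|_{L^\infty(\Omega)}+N\big)
\leq C\Big(1+\|u\|_{L^\infty(\Omega)}+\|f\|_{L^\infty(\Omega)}^{\frac{1}{1+\inf_\Omega p}}\Big),
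$$
where $C$ depends only on $n,\lambda,\Lambda,\alpha$ and $\dist(\Omega',\partial\Omega)$.
\end{theorem}

The contribution of this note is the proof, which has two ideas. The first is to consider
$$
w^*(x)=\max_{|z|\leq\sigma}\Big\{w(x+z)-\frac{\kappa}{2}|z|^2\Big\}
$$
with a small opening $\kappa$. If a test function for $w^*$ has gradient smaller than $\kappa\sigma$, then the constraint on $z$ is inactive, and the Hessian of the test function is at least $-\kappa I$. If the gradient is not that small, then the equation for $w$ is nondegenerate. In both cases $w^*$ is almost a subsolution for $F$. The second idea is to pay for the displacement $z$ with the gradient bound of the comparison function $h$, so that no modulus of continuity of the solution is required. That bound blows up at the boundary of the unit ball, but the concavity of the hemisphere $\sqrt{1-|x|^2}$ blows up at exactly the rate needed to compensate.

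Several ingredients are borrowed. The iteration in Section \ref{sec3} is Caffarelli's \cite{Caf89}, in the form used in \cite{IS13,FRZ21}. Retaining the equation only where the gradient is not small is the point of view of \cite{IS16}. Sup-convolutions are a basic tool of viscosity theory \cite{Jen88,CIL92}. Convolutions whose Hessian is controlled where the gradient is small were used for singular equations by Julin and Juutinen \cite{JJ12} and Katzourakis \cite{Kat13}, and maxima over balls were used for the infinity Laplacian by Armstrong and Smart \cite{AS10}. Barriers that behave like a power of the distance to the boundary are classical. We have not found the resulting comparison estimate, Proposition \ref{pro}, or its proof in the literature.

Section \ref{sec2} lists the hypotheses and the three classical facts that we use, and carries out the scaling. In Section \ref{sec3} we state the comparison estimate and derive Theorem \ref{thm} from it. The estimate is proved in Section \ref{sec4}.

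\section{Preliminaries}
\label{sec2}

\subsection{Assumptions and basic notions}

Let $Sym(n)$ be the space of real symmetric $n\times n$ matrices with the operator norm. The hypotheses are those of \cite{FRZ21}.

\begin{itemize}
\item[$(A_1)$] $F:Sym(n)\to\mathbb{R}$ is continuous, $F(0)=0$, and there are $0<\lambda\leq\Lambda$ such that
$$
\lambda\|Y\|\leq F(X+Y)-F(X)\leq\Lambda\|Y\|\quad\text{for all }X,Y\in Sym(n),\ Y\geq0.
$$
\item[$(A_2)$] $a\in C(\Omega)$ and $a\geq0$.
\item[$(A_3)$] $p,q\in C(\Omega)$ and $0\leq p\leq q<\infty$.
\item[$(A_4)$] $f\in C(\Omega)\cap L^\infty(\Omega)$.
\end{itemize}
For $t\neq0$ the operator $F_t(X):=t^{-1}F(tX)$ satisfies $(A_1)$ with the same constants.

A function $\varphi$ \emph{touches $u$ from above} at $x$ if it is $C^2$ near $x$, $\varphi\geq u$ near $x$, and $\varphi(x)=u(x)$. Touching from below is defined symmetrically.

\begin{definition}
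A function $u\in C(\Omega)$ is a viscosity solution to \eqref{main} if
$$
\big[|D\varphi(x)|^{p(x)}+a(x)|D\varphi(x)|^{q(x)}\big]F(D^2\varphi(x))\geq f(x)
$$
whenever $\varphi$ touches $u$ from above at $x\in\Omega$, and the reverse inequality holds whenever $\varphi$ touches $u$ from below at $x$.
\end{definition}

All differential inequalities below are meant in the viscosity sense. We quote only the following facts, which hold for every $F$ satisfying $(A_1)$.

\begin{itemize}
\item[$(C_1)$] \emph{Comparison} \cite[Theorem 5.3 and Corollary 3.7]{CC95}. Let $B$ be a ball and $w,h\in C(\overline B)$. If $F(D^2w)\geq0\geq F(D^2h)$ in $B$ and $w\leq h$ on $\partial B$, then $w\leq h$ in $B$.

\item[$(C_2)$] \emph{Solvability} (Perron's method; see \cite{CIL92,CKLS99}). Every continuous function on $\partial B_1$ is the boundary value of some $h\in C(\overline{B_1})$ with $F(D^2h)=0$ in $B_1$.

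\item[$(C_3)$] \emph{Interior estimate} \cite[Corollary 5.7]{CC95}. There are $\overline{\alpha}\in(0,1)$ and $C_0\geq1$, depending only on $n,\lambda,\Lambda$, such that every bounded solution of $F(D^2h)=0$ in $B_1$ satisfies
$$
\sup_{B_{1/2}}|h|+\sup_{B_{1/2}}|Dh|+[Dh]_{0,\overline{\alpha};B_{1/2}}\leq C_0\|h\|_{L^\infty(B_1)}.
$$
\end{itemize}
Applying $(C_3)$ to $y\mapsto h(x+(1-|x|)y)$, we see that such a solution is $C^1$ in $B_1$ and
\begin{equation}
\label{grad}
|Dh(x)|\leq\frac{C_0}{1-|x|}\|h\|_{L^\infty(B_1)}\quad\text{for }x\in B_1.
\end{equation}

We shall use $(C_3)$ only for the operators $F_t$, whose solutions are multiples of those of $F$. Thus $\overline{\alpha}$ may be any exponent in $(0,1]$ for which $(C_3)$ holds for the given $F$, provided the constants are allowed to depend on $\overline{\alpha}$ and $C_0$.

\subsection{Smallness regime}

Given $\delta>0$ and $\xi\in\mathbb{R}^n$, we write
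\begin{equation}
\label{sub}
F(D^2v)\geq-\delta\quad\text{where }|Dv+\xi|\geq\delta
\end{equation}
if $F(D^2\varphi(x))\geq-\delta$ whenever $\varphi$ touches $v$ from above at $x$ and $|D\varphi(x)+\xi|\geq\delta$. The statement
\begin{equation}
\label{super}
F(D^2v)\leq\delta\quad\text{where }|Dv+\xi|\geq\delta
\end{equation}
is defined in the same way with test functions touching from below.

\begin{definition}
A \emph{normalized $\delta$-solution} for $F$ is a function $v\in C(\overline{B_1})$ with $|v|\leq1$ that satisfies \eqref{sub} and \eqref{super} in $B_1$ for some $\xi\in\mathbb{R}^n$.
\end{definition}

The next lemma is the only place where equation \eqref{main} is used.

\begin{lemma}
\label{lem-scale}
Let $u$ and $\alpha$ be as in Theorem \ref{thm}, and let $\delta,K>0$ satisfy $K\delta\geq N$. Suppose that $0<r\leq1$, $\overline{B_r(x_0)}\subset\Omega$, and $|u-l|\leq Kr^{1+\alpha}$ in $\overline{B_r(x_0)}$ for an affine function $l$. Then
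$$
v(x):=\frac{(u-l)(x_0+rx)}{Kr^{1+\alpha}}
$$
is a normalized $\delta$-solution for $F_t$, where $t=Kr^{\alpha-1}$.
\end{lemma}

\begin{proof}
Clearly $|v|\leq1$. Put $\xi=Dl/(Kr^\alpha)$, and let $\varphi$ touch $v$ from above at $x\in B_1$ with $|D\varphi(x)+\xi|\geq\delta$. Scaling back gives a function that touches $u$ from above at $x'=x_0+rx$, with gradient $Kr^\alpha(D\varphi(x)+\xi)$ and Hessian $tD^2\varphi(x)$ at that point. Write $p=p(x')$. Since $a\geq0$, the bracket in \eqref{main} is at least $(K\delta r^\alpha)^p$, while $|f(x')|\leq(K\delta)^{1+p}$. Hence
$$
F_t(D^2\varphi(x))\geq-\frac{r^{1-\alpha}}{K}\cdot\frac{(K\delta)^{1+p}}{(K\delta r^\alpha)^p}=-\delta r^{1-\alpha(1+p)}\geq-\delta,
$$
by \eqref{alpha} and $r\leq1$. Test functions touching from below are handled in the same way.
\end{proof}

\section{$C^{1,\alpha}$-regularity of solutions}
\label{sec3}

Theorem \ref{thm} follows from the comparison estimate below, which will be proved in Section \ref{sec4}.

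\begin{proposition}
\label{pro}
There is $c=c(n,\lambda,\Lambda)>0$ with the following property. Let $F$ satisfy $(A_1)$, let $0<\varepsilon\leq1$, and let $v$ be a normalized $\delta$-solution for $F$ with $\delta=c\varepsilon^2$. If $h\in C(\overline{B_1})$ solves $F(D^2h)=0$ in $B_1$ and $h=v$ on $\partial B_1$, then
$$
|v-h|\leq\varepsilon\quad\text{in }\overline{B_1}.
$$
\end{proposition}

Fix $\alpha$ as in \eqref{alpha}. Choose $\rho\in(0,\frac12)$ with $C_0\rho^{\overline{\alpha}-\alpha}\leq\frac12$, and set
$$
\varepsilon=\tfrac12\rho^{1+\alpha},\qquad\delta=c\varepsilon^2.
$$
These three numbers depend only on $n,\lambda,\Lambda,\alpha$.

\begin{lemma}
\label{lem-flat}
If $v$ is a normalized $\delta$-solution for an operator satisfying $(A_1)$, then there is an affine function $\tilde l$ such that
$$
|\tilde l(0)|+|D\tilde l|\leq C_0\quad\text{and}\quad|v-\tilde l|\leq\rho^{1+\alpha}\ \text{ in }\overline{B_\rho}.
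$$
\end{lemma}

\begin{proof}
By $(C_2)$ there is a function $h$ as in Proposition \ref{pro}, and $|h|\leq1$ by comparison with constants. Take $\tilde l(x)=h(0)+Dh(0)\cdot x$. Then $(C_3)$ gives the first bound, and in $\overline{B_\rho}$ we have
$$
|v-\tilde l|\leq|v-h|+|h-\tilde l|\leq\varepsilon+C_0\rho^{1+\overline{\alpha}}\leq\rho^{1+\alpha}.\qedhere
$$
\end{proof}

\begin{lemma}
\label{lem-iter}
Let $u\not\equiv0$ be a bounded viscosity solution to \eqref{main}. Suppose that $0<R\leq1$ and $\overline{B_R(x_0)}\subset\Omega$, and put $K=R^{-2}\|u\|_{L^\infty(\Omega)}+N/\delta$. Then there is an affine function $l_{x_0}$ with $|Dl_{x_0}|\leq CK$ and
$$
|u(x)-l_{x_0}(x)|\leq CK|x-x_0|^{1+\alpha}\quad\text{for }|x-x_0|\leq R,
$$
where $C$ depends only on $n,\lambda,\Lambda,\alpha$.
\end{lemma}

\begin{proof}
Let $r_k=R\rho^k$. We construct affine functions $l_k$ such that
\begin{equation}
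\label{ind}
|u-l_k|\leq Kr_k^{1+\alpha}\quad\text{in }\overline{B_{r_k}(x_0)}.
\end{equation}
For $k=0$ take $l_0=0$. Given $l_k$, apply Lemma \ref{lem-scale} with $r=r_k$ and $l=l_k$, and let $\tilde l$ be the function that Lemma \ref{lem-flat} associates with the resulting $v$. Then
$$
l_{k+1}(x):=l_k(x)+Kr_k^{1+\alpha}\,\tilde l\Big(\frac{x-x_0}{r_k}\Big)
$$
satisfies \eqref{ind} with $k+1$ in place of $k$. Moreover,
$$
|l_{k+1}(x_0)-l_k(x_0)|\leq C_0Kr_k^{1+\alpha},\qquad|Dl_{k+1}-Dl_k|\leq C_0Kr_k^\alpha.
$$
Summing the geometric series, we find that $l_k$ converges to an affine function $l_{x_0}$ with
$$
|l_{x_0}(x_0)-l_k(x_0)|\leq C_1Kr_k^{1+\alpha},\qquad|Dl_{x_0}-Dl_k|\leq C_1Kr_k^\alpha,
$$
where $C_1=C_0/(1-\rho^\alpha)$. The case $k=0$ bounds $|Dl_{x_0}|$. If $r_{k+1}<|x-x_0|\leq r_k$, then \eqref{ind} yields
$$
|u(x)-l_{x_0}(x)|\leq(1+2C_1)Kr_k^{1+\alpha}\leq(1+2C_1)\rho^{-1-\alpha}K|x-x_0|^{1+\alpha}.
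$$
The case $x=x_0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Regularity is a local property, and the estimate is trivial if $u$ is unbounded. We may therefore assume that $u$ is bounded and not identically zero. Apply Lemma \ref{lem-iter} at each point of $\Omega'$, with $R=\min\{1,\frac12\dist(\Omega',\partial\Omega)\}$. It shows that $u$ is differentiable at every $x\in\Omega'$, with $Du(x)=Dl_x$ and $|Du(x)|\leq CK$.

Let $x,y\in\Omega'$ and $s=|x-y|>0$. If $s\leq R/2$, then in $B_s(x)\subset B_{2s}(y)$ we have
$$
|l_x-l_y|\leq|l_x-u|+|u-l_y|\leq5CKs^{1+\alpha}.
$$
Since $l_x-l_y$ is affine, this gives $|Du(x)-Du(y)|\leq5CKs^\alpha$. If $s>R/2$, then $|Du(x)-Du(y)|\leq2CK\leq2CK(2/R)^\alpha s^\alpha$. The definition of $K$ now gives the stated estimate.
\end{proof}

\section{Comparison with the homogeneous equation}
\label{sec4}

It remains to prove Proposition \ref{pro}. We begin by showing that a truncated sup-convolution removes the restriction on the gradient.

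\begin{lemma}
\label{lem-conv}
Let $\kappa>0$, $0<\sigma\leq1$ and $\delta=\kappa\sigma$. Suppose that, in a neighbourhood of $\overline{B_{r+\sigma}(y)}$, the function $w$ is continuous and satisfies $F(D^2w)\geq-\delta$ where $|Dw|\geq\delta$. Then
$$
w^*(x):=\max_{|z|\leq\sigma}\Big\{w(x+z)-\frac{\kappa}{2}|z|^2\Big\}
$$
is continuous in $\overline{B_r(y)}$, and $F(D^2w^*)\geq-(1+\Lambda)\kappa$ in $B_r(y)$ with no restriction on the gradient.
\end{lemma}

\begin{proof}
The continuity of $w^*$ follows from the uniform continuity of $w$ on $\overline{B_{r+\sigma}(y)}$. Let $\varphi$ touch $w^*$ from above at $x\in B_r(y)$, and let $z$ attain the maximum that defines $w^*(x)$.

Suppose first that $|D\varphi(x)|\geq\delta$. The function $\varphi(\cdot-z)+\frac{\kappa}{2}|z|^2$ touches $w$ from above at $x+z$. Hence $F(D^2\varphi(x))\geq-\delta\geq-\kappa$.

Suppose now that $|D\varphi(x)|<\delta$. For every small vector $e$ with $|z-e|\leq\sigma$,
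\begin{equation}
\label{below}
\varphi(x+e)\geq w^*(x+e)\geq w(x+z)-\frac{\kappa}{2}|z-e|^2=\varphi(x)+\kappa z\cdot e-\frac{\kappa}{2}|e|^2.
\end{equation}
Taking $e=sz$ and letting $s\downarrow0$, we get $D\varphi(x)\cdot z\geq\kappa|z|^2$. Thus $\kappa|z|\leq|D\varphi(x)|<\kappa\sigma$, that is, $|z|<\sigma$. Consequently \eqref{below} holds for all small $e$, and so $D^2\varphi(x)\geq-\kappa I$. By $(A_1)$, $F(D^2\varphi(x))\geq-\Lambda\kappa$.
\end{proof}

Our barrier is the hemisphere $\psi(x)=\sqrt{1-|x|^2}$. In $B_1$ it satisfies
\begin{equation}
\label{psi}
|D\psi|\leq\psi^{-2},\qquad-D^2\psi=\frac{I}{\psi}+\frac{x\otimes x}{\psi^3}\geq0,\qquad\|D^2\psi\|=\psi^{-3}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro}]
Set
$$
c_1=\frac{\lambda}{42(1+2\Lambda)}<1,\qquad c=\frac{c_1^2}{8C_0}.
$$
We show that $v\leq h+\varepsilon\psi$. The inequality $v\geq h-\varepsilon\psi$ then follows on replacing $v,h,\xi,F$ by $-v,-h,-\xi,F_{-1}$, and the two together prove the proposition because $\psi\leq1$.

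Assume that $M:=\max_{\overline{B_1}}(v-h-\varepsilon\psi)>0$. Since $v-h-\varepsilon\psi$ vanishes on $\partial B_1$, the maximum is attained at some $x_0\in B_1$. With $g:=h+\varepsilon\psi+M$ we have
$$
v\leq g\ \text{ in }B_1,\qquad v(x_0)=g(x_0).
$$

\smallskip
\textbf{Step 1. Choice of parameters.} Let $r=(1-|x_0|)/4$ and $B=\overline{B_{2r}(x_0)}$. In $B$ we have $2r\leq1-|x|\leq6r$, and hence $2r\leq\psi^2\leq12r$. Also $|h|\leq1$ by $(C_1)$. From \eqref{grad}, \eqref{psi} and $12^{3/2}<42$ we obtain
$$
|Dg|\leq\frac{C_0}{r}\quad\text{and}\quad\psi^{-3}\geq\frac{r^{-3/2}}{42}\quad\text{in }B.
$$
Define
$$
\kappa=c_1\varepsilon r^{-3/2},\qquad\sigma=\frac{\kappa r^3}{8C_0}=\frac{c_1\varepsilon r^{3/2}}{8C_0}\leq\frac r2.
$$
Then $\kappa\sigma=c\varepsilon^2=\delta$, whatever the value of $r$. The two bounds above give
\begin{gather}
|g(x)-g(x')|\leq\frac{\kappa r^2}{8}\quad\text{for }x,x'\in B\text{ with }|x-x'|\leq\sigma,\label{osc}\\
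\lambda\varepsilon\|D^2\psi\|\geq(1+2\Lambda)\kappa\quad\text{in }B.\label{conc}
\end{gather}

\smallskip
\textbf{Step 2. Convolution.} Let $\xi$ be the vector in \eqref{sub}. Let $m$ be the maximum of $\xi\cdot z-\frac{\kappa}{2}|z|^2$ over $|z|\leq\sigma$, and let $z_0$ be a point where it is attained. Put $y=x_0-z_0$, so that $\overline{B_{r+\sigma}(y)}\subset B$. For $x\in\overline{B_r(y)}$ define
$$
V(x):=\max_{|z|\leq\sigma}\Big\{v(x+z)+\Big(\xi\cdot z-\frac{\kappa}{2}|z|^2-m\Big)\Big\}.
$$
Lemma \ref{lem-conv} applies to $w(x)=v(x)+\xi\cdot x$, and $V(x)=w^*(x)-\xi\cdot x-m$. Affine functions do not affect the Hessian, so
\begin{equation}
\label{V}
F(D^2V)\geq-(1+\Lambda)\kappa\quad\text{in }B_r(y).
\end{equation}
The term in parentheses in the definition of $V$ is nonpositive, and it vanishes at $z_0$. Therefore $V(x)\leq\max_{|z|\leq\sigma}g(x+z)$ and $V(y)\geq v(x_0)=g(x_0)$. By \eqref{osc},
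\begin{equation}
\label{two}
V\leq g+\frac{\kappa r^2}{8}\ \text{ in }\overline{B_r(y)},\qquad V(y)\geq g(y)-\frac{\kappa r^2}{8}.
\end{equation}
Note that $\xi$ appears in neither \eqref{V} nor \eqref{two}.

\smallskip
\textbf{Step 3. Comparison.} Consider
$$
W(x):=V(x)-\varepsilon\psi(x)+\frac{\kappa}{2}\big(r^2-|x-y|^2\big).
$$
If $\varphi$ touches $W$ from above at a point of $B_r(y)$, then \eqref{V}, $(A_1)$ and \eqref{psi} give, at that point,
$$
-(1+\Lambda)\kappa\leq F(D^2\varphi+\varepsilon D^2\psi+\kappa I)\leq F(D^2\varphi)-\lambda\varepsilon\|D^2\psi\|+\Lambda\kappa.
$$
In view of \eqref{conc}, this means that $F(D^2W)\geq0$ in $B_r(y)$. The first inequality in \eqref{two} shows that
$$
W\leq h+M+\frac{\kappa r^2}{8}
$$
on $\partial B_r(y)$, and by $(C_1)$ the same holds in $B_r(y)$. However, the second inequality in \eqref{two} gives
$$
W(y)\geq h(y)+M+\frac{3\kappa r^2}{8}.
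$$
This contradiction proves the proposition, and with it Theorem \ref{thm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ART15} D.J. Ara\'ujo, G. Ricarte and E.V. Teixeira, Geometric gradient estimates for solutions to degenerate elliptic equations, Calc. Var. Partial Differential Equations 53 (2015), 605--625.

\bibitem{AS10} S.N. Armstrong and C.K. Smart, An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions, Calc. Var. Partial Differential Equations 37 (2010), 381--384.

\bibitem{BBLL24} S. Baasandorj, S.-S. Byun, K.-A. Lee and S.-C. Lee, $C^{1,\alpha}$-regularity for a class of degenerate/singular fully non-linear elliptic equations, Interfaces Free Bound. 26 (2024), doi:10.4171/IFB/496.

\bibitem{BD04} I. Birindelli and F. Demengel, Comparison principle and Liouville type results for singular fully nonlinear operators, Ann. Fac. Sci. Toulouse Math. 13 (2004), 261--287.

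\bibitem{BPRT20} A.C. Bronzi, E.A. Pimentel, G.C. Rampasso and E.V. Teixeira, Regularity of solutions to a class of variable-exponent fully nonlinear elliptic equations, J. Funct. Anal. 279 (2020), 108781.

\bibitem{Caf89} L.A. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, Ann. of Math. 130 (1989), 189--213.

\bibitem{CC95} L.A. Caffarelli and X. Cabr\'e, Fully Nonlinear Elliptic Equations, Colloquium Publications 43, American Mathematical Society, Providence, RI, 1995.

\bibitem{CM15} M. Colombo and G. Mingione, Regularity for double phase variational problems, Arch. Ration. Mech. Anal. 215 (2015), 443--496.

\bibitem{CIL92} M.G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{CKLS99} M.G. Crandall, M. Kocan, P.-L. Lions and A. \'Swi\k{e}ch, Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations, Electron. J. Differential Equations 1999, No. 24.

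\bibitem{SJRR21} J.V. da Silva, E.C.B. J\'unior, G. Rampasso and G.C. Ricarte, Global regularity for a class of fully nonlinear PDEs with unbalanced variable degeneracy, arXiv:2108.08343.

\bibitem{SR20} J.V. da Silva and G.C. Ricarte, Geometric gradient estimates for fully nonlinear models with non-homogeneous degeneracy and applications, Calc. Var. Partial Differential Equations 59 (2020), 161.

\bibitem{DeF21} C. De Filippis, Regularity for solutions of fully nonlinear elliptic equations with nonhomogeneous degeneracy, Proc. Roy. Soc. Edinburgh Sect. A 151 (2021), 110--132.

\bibitem{FRZ21} Y. Fang, V.D. R\u{a}dulescu and C. Zhang, Regularity of solutions to degenerate fully nonlinear elliptic equations with variable exponent, Bull. Lond. Math. Soc. 53 (2021), 1863--1878.

\bibitem{IS13} C. Imbert and L. Silvestre, $C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations, Adv. Math. 233 (2013), 196--206.

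\bibitem{IS16} C. Imbert and L. Silvestre, Estimates on elliptic equations that hold only where the gradient is large, J. Eur. Math. Soc. 18 (2016), 1321--1338.

\bibitem{Jen88} R. Jensen, The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations, Arch. Ration. Mech. Anal. 101 (1988), 1--27.

\bibitem{JJ12} V. Julin and P. Juutinen, A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation, Comm. Partial Differential Equations 37 (2012), 934--946.

\bibitem{Kat13} N. Katzourakis, Nonsmooth convex functionals and feeble viscosity solutions of singular Euler--Lagrange equations, arXiv:1308.5918.

\bibitem{KL26} H. Kim and S.-C. Lee, A priori estimates for solutions of degenerate fully nonlinear elliptic equations with $L^p$ data, arXiv:2605.20650.

\bibitem{RT20} M.A. Ragusa and A. Tachikawa, Regularity for minimizers for functionals of double phase with variable exponents, Adv. Nonlinear Anal. 9 (2020), 710--728.

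\bibitem{WYZ26} J. Wang, Y. Yin and Z. Zhuang, Sharp gradient estimates and pointwise Schauder-type estimates for degenerate or singular fully nonlinear elliptic equations with $L^q$ data, arXiv:2612.11097.

\bibitem{Zhi86} V.V. Zhikov, Averaging of functionals of the calculus of variations and elasticity theory, Izv. Akad. Nauk SSSR Ser. Mat. 50 (1986), 675--710.

\end{thebibliography}

\end{document}
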